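\documentclass[12pt]{amsart}
\usepackage[margin=2.0cm]{geometry}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\sph}{{\mathbb S}^{n}}
\newcommand{\hyp}{{\mathbb H}^{n+1}}
\newcommand{\KK}{{\mathcal K}}
\newcommand{\Sch}{{\mathcal S}}
\newcommand{\W}{\widetilde W}
\renewcommand{\qedsymbol}{Q.E.D.}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\numberwithin{equation}{section}

\title{The horospherical $p$-Christoffel--Minkowski problem without symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 52A55, 35J60}
\keywords{Christoffel--Minkowski problem, horospherical convexity, modified quermassintegrals}

\begin{document}

\begin{abstract}
Under a convexity condition on the datum, Li and Xu's existence theorem for the horospherical $p$-Christoffel--Minkowski problem is extended from even to general data for $p\geq-\frac{n+k}2$, and uniqueness is proved in a range containing all $p\geq0$. We also verify their conjectured Brunn--Minkowski inequality for two bodies with the same modified quermassintegral.
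\end{abstract}

\maketitle

\section{Introduction}

We work in the hyperbolic space $\hyp=\{X=(x,x_0)\in\R^{n+1}\times\R:\,x_0=\sqrt{1+|x|^2}\}$, $n\geq2$, with origin $o=(0,1)$. The metric, connection and area measure of the unit sphere $\sph$ are denoted by $g_0$, $\nabla$ and $\sigma$. For $e\in\sph$, let
$$
\ell_X(e)=x_0-\langle x,e\rangle .
$$
The sets $\{X:\,\ell_X(e)\leq c\}$, $c>0$, are the \emph{horoballs} with ideal centre $e$. Let $\KK$ be the family of smooth compact domains that are \emph{uniformly h-convex}, that is, whose boundaries have all principal curvatures greater than $1$. A body $K\in\KK$ is an intersection of horoballs, and is determined by its \emph{horospherical support function} $u_K=\log\varphi_K$, where
$$
\varphi_K(e)=\max_{X\in K}\ell_X(e).
$$
By Andrews, Chen and Wei \cite[Section 5]{ACW}, the functions $\varphi_K$ are exactly the smooth positive functions $\varphi$ on $\sph$ for which
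$$
A[\varphi]=\nabla^2\varphi-\frac{|\nabla\varphi|^2}{2\varphi}\,g_0+\frac12\Big(\varphi-\frac1\varphi\Big)g_0
$$
is positive definite.

Throughout the paper, $1\leq k\leq n-1$, and $E_j$ is the $j$th elementary symmetric function, normalized by $E_j(1,\ldots,1)=1$. The $k$th \emph{modified quermassintegral} $\W_k$ of \cite{ACW} is an isometry invariant, increasing functional on $\KK$. We write $r_k(K)$ for the radius of a ball with the same value of $\W_k$ as $K$. Differentiating $\W_k$, Li and Xu \cite{LX} obtained for $p\in\R$ the \emph{$k$th horospherical $p$-surface area measure}
$$
dS_{p,k}(K)=\varphi_K^{-p-k}E_{n-k}(A[\varphi_K])\,d\sigma ,
$$
and they posed the following question.\\

\textbf{Horospherical $p$-Christoffel--Minkowski problem:} For which smooth positive functions $f$ on $\sph$ is there a $K\in\KK$ with $dS_{p,k}(K)=f\,d\sigma$?\\

Thus one looks for a solution of
\begin{equation}\label{CM}
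\varphi^{-p-k}E_{n-k}(A[\varphi])=\gamma f,\qquad A[\varphi]>0,
\end{equation}
with $\gamma=1$. In the \emph{normalized} problem, the constant $\gamma>0$ is unknown as well. If $p\geq n-2k$, then one cannot always have $\gamma=1$: evaluating \eqref{CM} at a maximum point of $\varphi$ gives $\gamma\min f<2^{k-n}$.

The case $k=n-1$, $p=-n$ is the hyperbolic Christoffel problem of Espinar, G\'alvez and Mira \cite{EGM}. The Monge--Amp\`ere case $k=0$, which we do not discuss, is studied in \cite{LX,Chen,LWX}. For $k\geq1$, the difficulty is to keep $A[\varphi]$ positive. As in the Euclidean theorem of Guan and Ma \cite{GM}, the known results impose a convexity condition on $f$ for this purpose.

\begin{theorem}[Li and Xu]\label{theoLX}
Let $p\geq-n$, and let $f$ be smooth, positive and even. If $f$ satisfies the convexity condition \cite[Assumption 7.1]{LX}, then \eqref{CM} has an even solution for some $\gamma>0$.
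\end{theorem}

Luo and Wei \cite{LW} and Hu, Li and Xu \cite{HLX} treated the equation with $\gamma=1$ by full rank theorems and degree theory, again for even $f$. For constant $f$ and $p\geq -n$, the solutions with $\varphi>1$ are classified in \cite{LX}. To our knowledge, for $p>-n$ there has been neither an existence theorem for general non-even data nor a uniqueness theorem for non-constant data.

In Euclidean space, uniqueness comes from Brunn--Minkowski inequalities. For $\frac12\leq p\leq2$ and $a,b\geq0$ with $a+b\geq1$, it is shown in \cite{LX} that $(a\varphi_K^p+b\varphi_L^p)^{1/p}=\varphi_M$ for some $M\in\KK$, written $M=a\cdot K+_pb\cdot L$.

\begin{conj}[Li and Xu]\label{conjLX}
For such $p,a,b$ and for $K,L\in\KK$,
$$
e^{p\,r_k(a\cdot K+_pb\cdot L)}\geq a\,e^{p\,r_k(K)}+b\,e^{p\,r_k(L)} .
$$
\end{conj}

Some special cases, among them that of two balls, are proved in \cite{LX}. Inequalities for other additions in hyperbolic space are due to Assouline and Klartag \cite{AK} and Bi and Hu \cite{BH}.

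To state our results, we write
$$
\Sch[\zeta]=\nabla^2\zeta+d\zeta\otimes d\zeta-\tfrac12|\nabla\zeta|^2g_0+\tfrac12g_0
$$
for the Schouten tensor of the metric $e^{-2\zeta}g_0$. Our hypothesis on $f$, which is of the same type as the conditions in \cite{LX}, is
\begin{equation}\label{cond}
\Sch[\zeta]\geq0\qquad\mbox{for }\ \zeta=-\frac{\log f}{n+p}.
\end{equation}
Strict inequality in \eqref{cond} means precisely that $f^{-1/(n+p)}$ is a multiple of $\varphi_L$ for some $L\in\KK$. Hence the admissible data are as varied as the bodies themselves. We set
$$
p_0=\min\Big\{0,\frac{n-3k}2\Big\},\qquad\mbox{so that}\quad-\frac{n+k}2<p_0<n-2k .
$$
Our main result needs neither symmetry nor a normalizing constant.

\begin{theorem}\label{theomain}
Let $-\frac{n+k}2\leq p<n-2k$, and let $f$ be a smooth positive function satisfying \eqref{cond}. Then $dS_{p,k}(K)=f\,d\sigma$ for some $K\in\KK$. If $p\geq p_0$, then $K$ is unique.
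\end{theorem}

The larger exponents are covered by the normalized problem.

\begin{theorem}\label{theonorm}
Let $p\geq p_0$, and let $f$ be a smooth positive function satisfying \eqref{cond}.
\begin{description}
\item[(i)] If $p\leq n-2k$, then for every $r>0$ there is exactly one pair $K\in\KK$, $\gamma>0$ with $r_k(K)=r$ and $dS_{p,k}(K)=\gamma f\,d\sigma$.
\item[(ii)] If $p>n-2k$ and \eqref{cond} is strict, then the same holds for all sufficiently large $r$.
\end{description}
\end{theorem}

For $p\geq\frac12$, uniqueness in the normalized problem requires no condition on $f$.

\begin{theorem}\label{theoBM}
Let $K,L\in\KK$ satisfy $r_k(K)=r_k(L)$.
\begin{description}
\item[(i)] Conjecture~\ref{conjLX} holds for $K$ and $L$. The inequality is strict if $K\neq L$ and $a,b>0$.
\item[(ii)] If $p\geq\frac12$ and $K\neq L$, then
$$
\int_{\sph}\varphi_L^p\,dS_{p,k}(K)>\int_{\sph}\varphi_K^p\,dS_{p,k}(K).
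$$
In particular, $S_{p,k}(K)$ and $S_{p,k}(L)$ are not proportional.
\end{description}
\end{theorem}

\noindent{\bf Remark } Condition \eqref{cond} is only claimed to be sufficient. We do not treat $p<-\frac{n+k}2$, and we do not prove Conjecture~\ref{conjLX} when $r_k(K)\neq r_k(L)$.\\

The role of evenness in the earlier work is to keep the body centred at $o$. We replace it by a blow-up argument based on identities of Kazdan--Warner type. This has a parallel in an idea of Chou and Wang \cite{CW}, in the form given by Bianchi, B\"or\"oczky, Colesanti and Yang \cite{BBCY} for the Euclidean $L_p$-Minkowski problem. There the centre of the body is a separate variable of an energy function. The optimal centre is kept away from the boundary, and the vector identity expressing its optimality yields the estimates that symmetry would otherwise provide. In Section~\ref{seccentre} our identities come from hyperbolic translations, and keep the incentre of a solution away from the sphere at infinity.

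Sections~\ref{secbounds} and \ref{secrank} contain the remaining a priori estimates. The computation in Section~\ref{secrank} follows the pattern of \cite{GM,LX,LW,HLX}. Uniqueness and Theorem~\ref{theoBM} rest on an inequality of Alexandrov--Fenchel type for the second variation of $\W_k$, proved in Section~\ref{secsecond}. Its proof adapts Alexandrov's continuity method and the Bochner-type argument of Hilbert, as presented by Shenfeld and van Handel \cite{SvH}.

\section{Preparation}

From now on $m=n-k$, so $1\leq m\leq n-1$. The facts recalled in this section before Lemma~\ref{inball} are standard, see \cite{ACW,EGM,LX}.

For $K,L\in\KK$, we have $K\subset L$ if and only if $u_K\leq u_L$. The ball with centre $X$ and radius $s$ has support function $\log\ell_X+s$. The outer parallel body of $K$ at distance $t$ has support function $u_K+t$. If $\varphi_K(e)=\ell_X(e)$ for $X=(x,x_0)\in K$, then
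\begin{equation}\label{gradient}
\nabla\varphi_K(e)=-x+\langle x,e\rangle e .
\end{equation}

To a smooth function $u=\log\varphi$ we associate the metric $g=e^{-2u}g_0$, with connection $D$ and volume element $dv=e^{-nu}d\sigma$, and the endomorphism
$$
\Lambda=g^{-1}\Sch[u]-\tfrac12I=\varphi\,g_0^{-1}A[\varphi].
$$
If $u=u_K$, then the eigenvalues of $\Lambda$ are $\lambda_i=1/(\kappa_i-1)$, where the $\kappa_i$ are the principal curvatures of $\partial K$. Lower indices will denote components and $D$-derivatives in a $g$-orthonormal eigenframe of $\Lambda$.

The tensor $\Lambda$ is a Codazzi tensor for $g$. In the eigenframe the curvature operator of $g$ is diagonal, with sectional curvatures $1+\lambda_i+\lambda_j$. Consequently,
\begin{equation}\label{commute}
\Lambda_{11;ii}=\Lambda_{ii;11}+(1+\lambda_1+\lambda_i)(\lambda_1-\lambda_i).
\end{equation}
We also need the transformation law
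\begin{equation}\label{conformal}
\Sch[u+w]=\Sch[u]+D^2w+dw\otimes dw-\tfrac12|dw|_g^2\,g .
\end{equation}
An isometry $T$ of $\hyp$ induces a M\"obius map $\widehat T$ of $\sph$. The difference $u_{TK}\circ\widehat T-u_K$ does not depend on $K$, and $\widehat T$ carries the pair $(g,\Lambda)$ of $K$ to that of $TK$.

Viewed as a function of $u$, the functional $\W_k$ has the derivative
\begin{equation}\label{firstvar}
\frac{d}{ds}\Big|_{s=0}\W_k(u+sw)=\int_{\sph}w\,E_m(\Lambda)\,dv=\int_{\sph}w\,\varphi^{-k}E_m(A[\varphi])\,d\sigma .
\end{equation}
With $F=E_m^{1/m}$, $\beta=\frac{n+p}m$, $\gamma=e^{mc}$ and $\zeta$ as in \eqref{cond}, equation \eqref{CM} reads
\begin{equation}\label{eqF}
F(\Lambda)=\Theta,\qquad\mbox{where }\ \Theta=e^{\beta(u-\zeta)+c}.
\end{equation}
The range of $p$ in Theorem~\ref{theomain} corresponds to $\frac12\leq\beta<2$. On positive semidefinite matrices with $F>0$, the function $F$ is smooth and concave, and its derivatives satisfy $F^{ii}>0$, $\sum F^{ii}\lambda_i=F$ and $\sum F^{ii}\geq1$.

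By a \emph{centre} of $K$ we mean the centre of a largest ball contained in $K$.

\begin{lemma}\label{inball}
Let $K\in\KK$ have centre $o$ and inradius $\varrho$, and let $R$ be minimal such that $K$ lies in the ball of radius $R$ about $o$. Then
$$
\min u_K=\varrho,\qquad\max u_K=R,\qquad\cosh R\leq e^\varrho,\qquad|\nabla u_K|\leq1 .
$$
In particular, $R\leq\varrho+\log2$.
\end{lemma}
\begin{proof}
The first two statements follow from the description of inclusions. Let $\Omega=\{u_K=\varrho\}$. Suppose that some $\theta\in\sph$ satisfies $\langle\theta,e\rangle>0$ for all $e\in\Omega$. Moving $X$ slightly from $o$ in direction $\theta$ then gives $\min(u_K-\log\ell_X)>\varrho$, contradicting the maximality of $\varrho$.

Hence $0=\sum\alpha_ie_i$ is a convex combination of points of $\Omega$. For $X\in K$ we obtain $x_0=\sum\alpha_i\ell_X(e_i)\leq e^\varrho$, so $\cosh R\leq e^\varrho$. Finally, \eqref{gradient} gives $|\nabla\varphi_K|\leq e^\varrho\leq\varphi_K$.
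\end{proof}

\section{The energy function and the centre of a solution}\label{seccentre}

The energy of $K\in\KK$ is $\frac1p\int_{\sph}\varphi_K^pf\,d\sigma$ if $p\neq0$, and $\int_{\sph}u_Kf\,d\sigma$ if $p=0$. We first show that a solution of \eqref{CM} is a critical point of the energy among its own translates. This is the counterpart of the identity for the optimal centre in \cite[Section 3]{BBCY}.

For $\theta\in\sph$, let $T_\tau$ be the translation by $\tau$ along the geodesic through $o$ with direction $\theta$. Its velocity at $X$ is $(x_0\theta,\langle x,\theta\rangle)$. By \eqref{gradient},
\begin{equation}\label{omega}
\omega_K(e):=-\frac{d}{d\tau}\Big|_{\tau=0}u_{T_\tau K}(e)=\langle\nabla u_K(e)+e,\theta\rangle .
\end{equation}
Since the maps $T_\tau$ commute with each other, we have $\omega_{T_\tau K}\circ\widehat T_\tau=\omega_K$.

\begin{lemma}\label{balance}
If $K\in\KK$ solves \eqref{CM} and $u=u_K$, then
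\begin{align}
\int_{\sph}(\nabla u+e)\,e^{pu}f\,d\sigma&=0,\label{bal1}\\
\int_{\sph}\big((n+p)e-\nabla\log f\big)\,e^{pu}f\,d\sigma&=0.\label{bal2}
\end{align}
\end{lemma}
\begin{proof}
As $\W_k(T_\tau K)$ does not depend on $\tau$, \eqref{bal1} follows from \eqref{firstvar} and \eqref{omega}. Every smooth function $\phi$ satisfies $\int\nabla\phi\,d\sigma=n\int\phi\,e\,d\sigma$. Applying this to $\phi=e^{pu}f$ and using \eqref{bal1}, we obtain \eqref{bal2}.
\end{proof}

For $p=-n$, \eqref{bal2} is the Kazdan--Warner obstruction of \cite{LX}. For $p>-n$, the two identities prevent the centre from escaping.

\begin{prop}\label{centre}
Let $p$ vary in a compact subset of $(-n,\infty)$, and let $f$ vary in a compact set of positive functions in $C^1(\sph)$. There is a $d_0>0$ such that every centre of every solution $K\in\KK$ of \eqref{CM} lies within distance $d_0$ of $o$. The bound depends neither on $\gamma$ nor on the size of $K$.
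\end{prop}
\begin{proof}
Suppose that there are solutions $K_j$, with data $p_j,f_j$, whose centres are $X_j=(\theta_j\sinh\tau_j,\cosh\tau_j)$ with $\tau_j\to\infty$. We may assume that $\theta_j\to\theta$, $p_j\to p$, and $f_j\to f$ in $C^1$. Let $\nu_j$ be the probability measure proportional to $\varphi_{K_j}^{p_j}f_j\,d\sigma$.

If $\varrho_j$ is the inradius of $K_j$, then Lemma~\ref{inball} gives $e^{\varrho_j}\ell_{X_j}\leq\varphi_{K_j}\leq2e^{\varrho_j}\ell_{X_j}$. Moreover,
$$
\ell_{X_j}(e)=e^{-\tau_j}+\tfrac12|e-\theta_j|^2\sinh\tau_j .
$$
Therefore, up to factors bounded above and below independently of $j$, the density of $\nu_j$ is
$$
Z_j^{-1}\big(\delta_j^2+|e-\theta_j|^2\big)^{p_j},\qquad Z_j=\int_{\sph}\big(\delta_j^2+|e-\theta_j|^2\big)^{p_j}d\sigma ,
$$
where $\delta_j\to0$.

Let $p\leq-\frac n2$. Then $Z_j\to\infty$ by Fatou's lemma, so $\nu_j$ tends weakly to the unit mass at $\theta$. Now \eqref{bal2} yields $(n+p)\theta=\nabla\log f(\theta)$. This is impossible, because $n+p>0$ and the right hand side is orthogonal to $\theta$.

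Let $p>-\frac n2$, and fix $p'$ with $-\frac n2<p'<\min\{p,0\}$. For large $j$, the density of $\nu_j$ is at most $C|e-\theta_j|^{2p'}$. Hence small caps about $\theta$ have uniformly small $\nu_j$ measure. Let $T_\tau$ and $\omega$ refer to the direction $\theta_j$. The body $L_j=T_{-\tau_j}K_j$ has centre $o$, and
$$
\omega_{K_j}(e)=\langle\nabla u_{L_j}(\tilde e)+\tilde e,\theta_j\rangle\qquad\mbox{for }\ \tilde e=\widehat T_{-\tau_j}e .
$$
By Lemma~\ref{inball}, $\nabla u_{L_j}(\tilde e)$ has length at most $1$, so $|\omega_{K_j}|\leq2$. Outside any fixed cap about $\theta$, the point $\tilde e$ tends uniformly to $-\theta$. As $\nabla u_{L_j}(\tilde e)$ is orthogonal to $\tilde e$, it follows that $\omega_{K_j}\to-1$ uniformly there. Thus $\int\omega_{K_j}\,d\nu_j\to-1$, contradicting \eqref{bal1}.
\end{proof}

\section{The solutions are bounded}\label{secbounds}

\begin{prop}\label{bounds}
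Let $\beta$ vary in a compact set $J\subset(0,\infty)$, and let $\zeta$ vary in a bounded subset of $C^\infty(\sph)$. Consider the solutions $K\in\KK$, $c\in\R$ of \eqref{eqF} under one of the following side conditions:
\begin{description}
\item[(a)] $c=0$, where $J\subset(0,2)$;
\item[(b)] $r_k(K)=r$, where $r>0$ is given.
\end{description}
Then $c$ is bounded, and $u_K$ is bounded in $C^\infty(\sph)$. In case (b), we have $u_K\geq\log\cosh r-d_0$ for a $d_0$ independent of $r$.
\end{prop}
\begin{proof}
We write $u=u_K$, and $C$ denotes various constants independent of the solution. Let $L$ be a congruent copy of $K$ with centre $o$, and let $\varrho$ and $R$ be as in Lemma~\ref{inball} for $L$. By Proposition~\ref{centre},
\begin{equation}\label{urho}
\varrho-d_0\leq u\leq\varrho+d_0+\log2 .
\end{equation}
At a minimum point of $u_L$, all $\lambda_i$ are at least $\frac12(e^{2\varrho}-1)$. At a maximum point, they are at most $\frac12(e^{2R}-1)$. We evaluate \eqref{eqF} at the corresponding points for $K$, and obtain from \eqref{urho} that
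\begin{equation}\label{size}
C^{-1}(e^{2\varrho}-1)\leq e^{c+\beta\varrho}\leq C(e^{2R}-1).
\end{equation}
In case (a), this bounds $\varrho$. In case (b), the monotonicity of $\W_k$ gives $\varrho\leq r\leq R$. Hence $\log\cosh r\leq\varrho\leq r$ by Lemma~\ref{inball}, and \eqref{size} bounds $c$. Together with \eqref{urho}, this also proves the last assertion.

In both cases $K$ stays in a fixed ball, so $u$ is bounded in $C^1$ by \eqref{gradient}, and $C^{-1}\leq\Theta\leq C$.

Next let $\lambda_1$ be the largest eigenvalue of $\Lambda$ over the whole sphere. At a point where it is attained, $\Lambda_{11;ii}\leq0$ for all $i$. Differentiating \eqref{eqF} twice and using the concavity of $F$, we have $\sum F^{ii}\Lambda_{ii;11}\geq\Theta_{;11}$. The $C^1$ bound gives $\Theta_{;11}\geq-C(1+\lambda_1)$. Therefore \eqref{commute} yields
$$
C(1+\lambda_1)\geq\sum_iF^{ii}(1+\lambda_1+\lambda_i)(\lambda_1-\lambda_i)\geq\lambda_1\sum_iF^{ii}(\lambda_1-\lambda_i)\geq\lambda_1(\lambda_1-\Theta),
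$$
and $\lambda_1\leq C$.

Thus $u$ is bounded in $C^2$, and $\Lambda$ stays in a compact set of semidefinite matrices on which $F>0$. There the equation is uniformly elliptic and concave. The Evans--Krylov and Schauder estimates \cite{GT} bound all higher derivatives.
\end{proof}

\section{Limits of solutions are uniformly h-convex}\label{secrank}

\begin{lemma}\label{rank}
Let $\beta\geq\frac12$, and let $u$ be a smooth solution of \eqref{eqF} with $\Lambda\geq0$. If
\begin{equation}\label{rankcond}
\Sch[\zeta]\geq\Big(\frac12-\frac1\beta\Big)e^{-2u}g_0 ,
\end{equation}
then $\Lambda>0$ everywhere.
\end{lemma}
\begin{proof}
Suppose that at some point $\lambda_1=\ldots=\lambda_l=0$, where $l\geq1$, and that the other eigenvalues are positive. Since $F(\Lambda)>0$, we have $n-l\geq m$.

As $\Lambda\geq0$ nearby, $\Lambda_{ab;i}=0$ for $a,b\leq l$ and all $i$. By the Codazzi property, the matrix $\eta_{ij}=\Lambda_{ij;1}=\Lambda_{1j;i}$ vanishes unless $i,j>l$. Along the geodesic in direction $i$, take the parallel extension $(\xi_j)$ of the frame, and test $\Lambda\geq0$ with the vector $\xi_1-t\sum_{j>l}\eta_{ij}\xi_j/\lambda_j$. The coefficient of $t^2$ gives
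\begin{equation}\label{rank1}
\Lambda_{11;ii}\geq2\sum_{j>l}\frac{\eta_{ij}^2}{\lambda_j}.
\end{equation}
On positive definite matrices of order $n-l$, the function $B\mapsto1/F(B^{-1})$ is a multiple of $(E_{n-l}/E_{n-l-m})^{1/m}$, and hence is concave. Its second derivative at $\Lambda^{-1}$ in the direction $\Lambda^{-1}\eta\Lambda^{-1}$, taken in this block, shows that
\begin{equation}\label{rank2}
F''(\eta,\eta)+2\sum_{i,j>l}F^{ii}\frac{\eta_{ij}^2}{\lambda_j}\geq\frac{2\Theta_1^2}{\Theta}.
\end{equation}
Differentiating \eqref{eqF} twice and using \eqref{commute}, we have
$$
\sum_iF^{ii}\Lambda_{11;ii}=\Theta_{;11}-F''(\eta,\eta)-\sum_iF^{ii}\lambda_i(1+\lambda_i).
$$
Combining this with \eqref{rank1} and \eqref{rank2} gives $\Theta_{;11}-2\Theta_1^2/\Theta>\Theta$. For $\chi=1/\Theta$, this says that
\begin{equation}\label{rank3}
\chi_{;11}<-\chi .
\end{equation}

On the other hand, $\chi=e^{\beta w-c}$ for $w=\zeta-u$. Since $\lambda_1=0$, we have $\Sch[u]_{11}=\frac12$. Now \eqref{conformal} gives
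$$
\frac{\chi_{;11}}\chi=\beta w_{;11}+\beta^2w_1^2=\beta\,\Sch[\zeta]_{11}-\frac\beta2+\beta(\beta-1)w_1^2+\frac\beta2|dw|_g^2 .
$$
The last two terms have a non-negative sum because $\beta\geq\frac12$. Hence \eqref{rankcond} yields $\chi_{;11}\geq-\chi$, contradicting \eqref{rank3}.
\end{proof}

Given $\zeta$, we define $\zeta_s$ for $s\in[0,1]$ by $e^{\zeta_s}=1-s+se^\zeta$. The expression
$$
\phi\,\Sch[\log\phi]=\nabla^2\phi-\frac{|\nabla\phi|^2}{2\phi}\,g_0+\frac\phi2\,g_0
$$
is concave in $\phi$. So $\Sch[\zeta]\geq0$ implies $\Sch[\zeta_s]\geq0$, and $\Sch[\zeta]>0$ implies $\Sch[\zeta_s]\geq\varepsilon g_0$ for an $\varepsilon>0$ independent of $s$.

\begin{corollary}\label{compact}
Let $\Sch[\zeta]\geq0$, and let $s$ vary in $[0,1]$. In each of the following cases, the solutions $K\in\KK$ of \eqref{eqF} with datum $\zeta_s$ form, together with $s$, $\beta$ and $c$, a compact set in the $C^\infty$ topology:
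\begin{description}
\item[(i)] $c=0$, and $\beta$ varies in a compact subset of $[\frac12,2)$;
\item[(ii)] $r_k(K)=r$ for a given $r>0$, and $\beta\in[\frac12,2]$ is fixed;
\item[(iii)] $r_k(K)=r$ for a given sufficiently large $r$, $\beta>2$ is fixed, and $\Sch[\zeta]>0$.
\end{description}
\end{corollary}
\begin{proof}
By Proposition~\ref{bounds}, any sequence of solutions has a subsequence converging to a smooth solution with $\Lambda\geq0$. Condition \eqref{rankcond} holds for the limit. This is clear if $\beta\leq2$, and in case (iii) it follows from $u\geq\log\cosh r-d_0$. By Lemma~\ref{rank}, the limit belongs to $\KK$.
\end{proof}

\section{The second variation}\label{secsecond}

Let $K\in\KK$. We abbreviate $E_j(\Lambda)$ to $E_j$, and all integrals are over $\sph$. Let $\mathcal D$ be the mixed discriminant, normalized by $\mathcal D(I,\ldots,I)=1$. For symmetric endomorphisms $B$ and $B'$, we set
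$$
\{B,B'\}=\mathcal D(B,B',\Lambda[m-1],I[n-m-1]),
$$
where the brackets indicate repetitions. Thus $\{I,I\}=E_{m-1}$, $\{\Lambda,I\}=E_m$ and $\{\Lambda,\Lambda\}=E_{m+1}$. In the eigenframe,
$$
\{B,B'\}=\frac1{n(n-1)}\sum_{i\neq j}E_{m-1}(\lambda|ij)\,(B_{ii}B'_{jj}-B_{ij}B'_{ij}),
$$
where $(\lambda|ij)$ means that $\lambda_i$ and $\lambda_j$ are omitted.

The coefficient tensor of this form is a contraction of a generalized Kronecker delta with $m-1$ copies of the Codazzi tensor $\Lambda$. It is therefore divergence free. It follows that the operators $w\mapsto\{D^2w,I\}$ and $w\mapsto\{D^2w,\Lambda\}$ are in divergence form, and that
\begin{align*}
G(w)&:=-\int w\{D^2w,I\}\,dv=\frac1n\int\sum_iE_{m-1}(\lambda|i)\,w_i^2\,dv,\\
G^+(w)&:=-\int w\{D^2w,\Lambda\}\,dv=\frac1n\int\sum_iE_m(\lambda|i)\,w_i^2\,dv .
\end{align*}

By \eqref{conformal}, the variation of $\Lambda$ in the direction $w$ is $D^2w+w(2\Lambda+I)$. Hence the variation of $E_m\,dv$ is $\mathcal Lw\,dv$, where
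$$
\mathcal Lw=m\{D^2w,I\}+\big(mE_{m-1}+(2m-n)E_m\big)w .
$$
The Hessian of $\W_k$ with respect to $u$ is thus $Q(w,w')=\int w'\mathcal Lw\,dv$. We put
\begin{equation}\label{Qp}
Q_p(w)=Q(w,w)-p\int E_mw^2dv=-mG(w)+\int\big(mE_{m-1}+(2m-n-p)E_m\big)w^2dv .
\end{equation}

\begin{theorem}\label{theosecond}
If $K\in\KK$ and $p\geq p_0$, then $Q_p(w)<0$ for every smooth $w\not\equiv0$ with $\int E_mw\,dv=0$.
\end{theorem}

Since $Q_p$ decreases in $p$, it is enough to consider $p=\frac{n-3k}2$ and $p=0$.

\begin{proof}[Proof of Theorem~\ref{theosecond} when $p=\frac{n-3k}2$]
Here $2m-n-p=\frac m2$. Let $\mu>0$ be the minimum of $G(w)$ subject to
$$
\int E_mw\,dv=0\qquad\mbox{and}\qquad\int\big(E_{m-1}+\tfrac12E_m\big)w^2\,dv=1 .
$$
We have to show that $\mu>1$. A minimizer $w$ is smooth, and for some constant $b$ its Euler--Lagrange equation is $\{B,I\}=0$, where
$$
B=D^2w+\mu wI+y\Lambda,\qquad y=\tfrac\mu2w-b .
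$$
Alexandrov's inequality for mixed discriminants \cite[Section 5.5]{SCH} states that $\{B,I\}^2\geq\{B,B\}\{I,I\}$. Hence $\{B,B\}\leq0$.

Integrating by parts and commuting derivatives, we have
$$
\int\{D^2w,D^2w\}\,dv=\frac1{n(n-1)}\int\sum_{i\neq j}E_{m-1}(\lambda|ij)(1+\lambda_i+\lambda_j)\,w_i^2\,dv\geq G(w)+G^+(w).
$$
In the last step we dropped $\lambda_i$, and used that the averages of $E_{m-1}(\lambda|ij)$ and $\lambda_jE_{m-1}(\lambda|ij)$ over $j\neq i$ are $E_{m-1}(\lambda|i)$ and $E_m(\lambda|i)$. We also have
$$
2\int\{D^2w,\mu wI+y\Lambda\}\,dv=-2\mu G(w)-\mu G^+(w).
$$
Finally, as $\int E_mw\,dv=0$ and $G(w)=\mu$,
$$
\int\{\mu wI+y\Lambda,\mu wI+y\Lambda\}\,dv=\mu^2\int(E_{m-1}+E_m)w^2dv+\int E_{m+1}y^2dv>\mu G(w).
$$
Adding these relations gives $0>(1-\mu)\big(G(w)+G^+(w)\big)$, and so $\mu>1$.
\end{proof}

For $p=0$, we use a pointwise property of the density $\rho[u]=\varphi^{-k}E_m(A[\varphi])$ in \eqref{firstvar}. We write $\rho'(w)$ and $\rho''(w)$ for the first two derivatives of $\rho[u+sw]$ at $s=0$. Thus $Q(w,w')=\int w'\rho'(w)\,d\sigma$.

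\begin{lemma}\label{pointwise}
If $u=u_K$ for $K\in\KK$, then $\rho''(w)\leq\rho'(w)^2/\rho$, with strict inequality wherever $w\neq0$.
\end{lemma}
\begin{proof}
We have $\rho=e^{(2m-n)u}E_m(M)$, where $M=\Sch[u]-\frac12e^{-2u}g_0>0$ and eigenvalues are taken with respect to $g_0$. Along $u+sw$,
$$
M''=2\,dw\otimes dw-|\nabla w|^2g_0-2e^{-2u}w^2g_0 .
$$
Let $P>0$ be the gradient of $\log E_m$ at $M$. Since $\log E_m$ is concave,
$$
(\log\rho)''\leq2P(\nabla w,\nabla w)-|\nabla w|^2\operatorname{tr}P-2e^{-2u}w^2\operatorname{tr}P .
$$
Write $\sigma_j$ for the unnormalized elementary symmetric functions of the eigenvalues of $M$. The eigenvalues of $P$ are $\sigma_{m-1}(M|i)/\sigma_m\leq\sigma_{m-1}/\sigma_m$, while $\operatorname{tr}P=(k+1)\sigma_{m-1}/\sigma_m$. As $k\geq1$, the first two terms on the right have a non-positive sum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theosecond} when $p=0$]
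The statement is invariant under isometries, so we may assume that $h=\varphi_K-1>0$. For $t\in(0,1]$, let $\varphi_t=1+th$. Since $A[\varphi]$ is concave in $\varphi$ and $A[1]=0$, we have $A[\varphi_t]\geq tA[\varphi_K]$. Hence $\varphi_t$ defines a body in $\KK$. We denote its density and Hessian by $\rho_t$ and $Q^t$, and consider the continuous function
$$
\mu(t)=\max\Big\{Q^t(w,w):\ \int\rho_tw\,d\sigma=0,\ \int\rho_tw^2d\sigma=1\Big\}.
$$
Our aim is to show that $\mu(1)<0$.

We first claim that $\mu$ is bounded above. The tensor $t^{-1}A[\varphi_t]$ extends smoothly to $t=0$, where it equals $U=\nabla^2h+hg_0>0$. So $h$ is the support function of a smooth Euclidean convex body. The function $t^{-m}\rho_t$ is smooth and positive for $t\in[0,1]$, and equals $E_m(U)$ at $t=0$. In particular,
\begin{equation}\label{rhodot}
\partial_t\rho_t\geq\Big(\frac mt-C\Big)\rho_t .
\end{equation}
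By \eqref{Qp}, the forms $t^{1-m}Q^t$ have smooth coefficients and are uniformly elliptic for $t\in[0,1]$. Their value at $t=0$ is
$$
H(w)=m\int w\,\mathcal D(\nabla^2w+wI,U[m-1],I[n-m])\,d\sigma .
$$
The Alexandrov--Fenchel inequality in $\R^{n+1}$, applied to differences of support functions (see \cite{SCH,SvH}), gives
$$
H(w)\leq m\Big(\int E_m(U)\,w\,d\sigma\Big)^2\Big/\int E_m(U)\,h\,d\sigma .
$$
Let $\int\rho_tw\,d\sigma=0$ and $Q^t(w,w)\geq0$. The first condition gives $|\int E_m(U)w\,d\sigma|\leq Ct\|w\|_{L^2}$. The second gives $\|w\|_{H^1}\leq C\|w\|_{L^2}$ by ellipticity. Therefore
$$
t^{1-m}Q^t(w,w)\leq H(w)+Ct\|w\|_{H^1}^2\leq Ct\|w\|_{L^2}^2 ,
$$
which proves the claim.

Next we fix a $t$ with $\mu=\mu(t)\geq0$ and a maximizer $w$, and write $\rho=\rho_t$. The function $w$ is smooth, and satisfies $\rho'(w)=\rho\,(b+\mu w)$ for some constant $b$. For $t'$ near $t$, let
$$
\alpha(t')=\frac{\int\rho_{t'}w\,d\sigma}{\int\rho_{t'}\,d\sigma},\qquad
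q(t')=\frac{Q^{t'}(w-\alpha(t'),w-\alpha(t'))}{\int\rho_{t'}(w-\alpha(t'))^2d\sigma}.
$$
Then $q(t')\leq\mu(t')$ and $q(t)=\mu$.

Let $z=\partial_t\log\varphi_t=h/\varphi_t>0$. The second and third derivatives of $\W_k$ are symmetric, so
$$
\alpha'(t)=\frac{Q^t(z,w)}{\int\rho\,d\sigma},\qquad Q^t(1,w)=b\int\rho\,d\sigma,\qquad\partial_tQ^t(w,w)=\int z\rho''(w)\,d\sigma .
$$
By Lemma~\ref{pointwise}, the derivative at $t$ of the numerator of $q$ is
$$
\int z\rho''(w)\,d\sigma-2b\,Q^t(z,w)<\int z\rho\,\big((b+\mu w)^2-2b(b+\mu w)\big)\,d\sigma\leq\mu^2\max z .
$$
The derivative of the denominator is $\int w^2\partial_t\rho_t\,d\sigma$, which is at least $\frac mt-C$ by \eqref{rhodot}. As $\mu$ and $z$ are bounded above, there is a constant $C_0$, independent of $t$, such that
\begin{equation}\label{riccati}
q'(t)<\Big(C_0-\frac mt\Big)\mu(t).
\end{equation}

Suppose now that $\mu(1)\geq0$. The function $t^me^{-C_0t}\mu(t)$ has non-positive upper limit as $t\to0$. It therefore attains a non-negative maximum at some $t\in(0,1]$. For this $t$, the function $(t')^me^{-C_0t'}q(t')$ is also maximal at $t'=t$, so its derivative there is non-negative. This contradicts \eqref{riccati}.
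\end{proof}

\section{Proof of Theorem~\ref{theoBM}}

Let $\frac12\leq p\leq2$. For $s\in[0,1]$, let $K_s=(1-s)\cdot K+_ps\cdot L$ and $\Psi(s)=\W_k(K_s)$. Assume first that $K\neq L$. The function $w=\partial_su_{K_s}$ is not identically zero, and $\partial_s^2u_{K_s}=-pw^2$. Hence, with all quantities referring to $K_s$,
$$
\Psi'(s)=\int E_mw\,dv\qquad\mbox{and}\qquad\Psi''(s)=Q_p(w).
$$
By Theorem~\ref{theosecond}, $\Psi''<0$ at every critical point of $\Psi$ in $[0,1]$. Since $\Psi(0)=\Psi(1)$, we deduce that
\begin{equation}\label{Psi}
\Psi(s)>\Psi(0)\ \mbox{ for }0<s<1,\qquad\mbox{and}\qquad\Psi'(0)>0 .
\end{equation}

For (i), let $s=\frac b{a+b}$ and $t=\frac1p\log(a+b)\geq0$. Then $a\cdot K+_pb\cdot L$ is the outer parallel body of $K_s$ at distance $t$. Passing to this parallel body increases $r_k$ by at least $t$. This is the Alexandrov--Fenchel type inequality of \cite[Corollary 1.9]{ACW}, in the form given in \cite[Section 9]{LX}. Therefore
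$$
e^{p\,r_k(a\cdot K+_pb\cdot L)}\geq(a+b)\,e^{p\,r_k(K_s)}\geq(a+b)\,e^{p\,r_k(K)},
$$
also when $K=L$. By \eqref{Psi}, the second inequality is strict if $K\neq L$ and $a,b>0$.

For (ii), we use \eqref{Psi} with the exponent $\frac12$. It gives
$$
\int\big((\varphi_L/\varphi_K)^{1/2}-1\big)\,dS_{0,k}(K)>0 .
$$
As $y^{2p}-1\geq2p(y-1)$ for $y>0$ and $p\geq\frac12$, the stated inequality follows. If the two measures were proportional, then interchanging $K$ and $L$ would give the opposite inequality. \qed

\section{Proof of Theorems~\ref{theomain} and \ref{theonorm} when $p\geq p_0$}\label{secunique}

We fix $\alpha\in(0,1)$, and regard \eqref{eqF} as an equation for $u\in C^{4,\alpha}(\sph)$ with $\Lambda>0$. Its solutions are smooth by Schauder's estimates. At a solution, the linearization with respect to $u$ is a positive multiple of the self-adjoint elliptic operator $\mathcal L-pE_m$.

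\begin{lemma}\label{invertible}
Let $K\in\KK$ and $p\geq p_0$.
\begin{description}
\item[(i)] The map $(w,b)\mapsto\big((\mathcal L-pE_m)w-bE_m,\ \int E_mw\,dv\big)$ is an isomorphism from $C^{4,\alpha}\times\R$ to $C^{2,\alpha}\times\R$.
\item[(ii)] If $p\leq n-2k$, then $\mathcal L-pE_m$ is an isomorphism from $C^{4,\alpha}$ to $C^{2,\alpha}$.
\end{description}
\end{lemma}
\begin{proof}
Both maps are Fredholm of index zero, so it is enough to show that they are injective. If $(w,b)$ lies in the kernel in (i), then $\int E_mw\,dv=0$ and $Q_p(w)=0$. Hence $w=0$ by Theorem~\ref{theosecond}, and in turn $b=0$.

For (ii), let $w$ lie in the kernel, and write $w=w_0+a$ where $a\in\R$ and $\int E_mw_0\,dv=0$. Then $Q_p(w_0)=Q_p(w-a)=a^2Q_p(1)$. As $p\leq2m-n$, \eqref{Qp} shows that $Q_p(1)>0$. Now Theorem~\ref{theosecond} gives $w_0=0$ and $a=0$.
\end{proof}

Consider \eqref{eqF} with the data $\zeta_s$, $s\in[0,1]$. For Theorem~\ref{theomain} we impose $c=0$. For Theorem~\ref{theonorm} we treat $c$ as an unknown and impose $r_k(K)=r$.

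In either case, the set of all solutions is compact by Corollary~\ref{compact}. Its projection to the parameter interval $[0,1]$ is a local homeomorphism by Lemma~\ref{invertible} and the implicit function theorem. Hence the number of solutions is finite and independent of $s$.

For $s=0$ we have $\zeta_0=0$, so the connected group ${\rm SO}(n+1)$ permutes these finitely many solutions. It therefore fixes each of them, and $u$ is constant. For constant $u$, equation \eqref{eqF} becomes
$$
\tfrac12\big(e^{(2-\beta)u}-e^{-\beta u}\big)=e^c .
$$
If $c=0$ and $0<\beta<2$, then this has exactly one root $u>0$. If $r_k(K)=r$ is prescribed, then $u=r$, and $c$ is determined. Thus there is exactly one solution for $s=0$, and hence also for $s=1$. \qed

\section{Proof of Theorem~\ref{theomain} when $p<p_0$}

Now $\frac12\leq\beta<\frac32$. We use the degree of Y.~Y.~Li \cite{Li}. It is defined for a smooth second order operator that is uniformly elliptic on the closure of a bounded open set $\mathcal O\subset C^{4,\alpha}(\sph)$ and has no zero on $\partial\mathcal O$. It is invariant under homotopies of such operators, and it vanishes if there is no zero in $\mathcal O$. It equals $\pm1$ if there is a single zero and the linearization there is invertible.

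We deform the operator
$$
u\mapsto F(\Lambda)-e^{\beta(u-\zeta)}
$$
in two steps. First we replace $\zeta$ by $\zeta_s$ and let $s$ decrease from $1$ to $0$. Then, keeping $\zeta_0=0$, we increase $\beta$ to $\frac32$. By Corollary~\ref{compact} (i), there are $C,\varepsilon>0$ such that all zeros with $\Lambda>0$ of all these operators lie in
$$
\mathcal O=\{u\in C^{4,\alpha}(\sph):\ \|u\|_{C^{4,\alpha}}<C,\ \Lambda>\varepsilon I\}.
$$
The operators are uniformly elliptic on the closure of $\mathcal O$, and have no zero on $\partial\mathcal O$.

The value $\beta=\frac32$ corresponds to the exponent $\frac{n-3k}2$, which lies in $[p_0,n-2k)$. By Section~\ref{secunique}, the final operator has exactly one zero in $\mathcal O$, and its linearization there is invertible. Hence the degree is $\pm1$ throughout the deformation, and the original operator has a zero in $\mathcal O$. This zero is smooth, and it is the support function of a body $K\in\KK$ with $dS_{p,k}(K)=f\,d\sigma$. \qed

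\end{document}
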